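\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\les}{\lesssim}
\newcommand{\one}{\mathbf{1}}

\title[A short proof of Cahn--Hilliard relaxation rates]
{A short proof of the relaxation rates for the multi-dimensional Cahn--Hilliard equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Luca, Goldman and Strani proved that, on a strip of dimension at most five, a solution of
the Cahn--Hilliard equation starting near a kink approaches the family of kinks at rate
$t^{-1/2}$ and the centered kink at rate $t^{-1/4}$. We give a short, self-contained proof.
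It rests on Gronwall's lemma and one inequality, which says that the energy behaves like a
convex function in the direction of the centered kink, up to an error that is integrable along
the flow. Neither a coercivity estimate nor a differential inequality for the dissipation is
needed. The argument works in every dimension and improves the dependence on the initial datum.

\vskip5pt
\noindent\textsc{Keywords.} Cahn--Hilliard equation, gradient flow, relaxation rates
\vskip5pt
\noindent\textsc{AMS subject classifications.} 35K35, 35K55, 35B40
\end{abstract}
\maketitle

\section{Introduction}

Let $d\ge1$, let $Q:=\R^{d-1}/\Z^{d-1}$, and write $x=(x',z)$ for the points of the strip
$S:=Q\times\R$. We study the long-time behavior of the Cahn--Hilliard equation
\begin{equation}\label{CH}
\begin{cases}
u_t=\Delta\mu,\qquad \mu:=G'(u)-\Delta u, & x\in S,\ t>0,\\
u(0)=u_0,
\end{cases}
\end{equation}
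with $G(u):=\frac14(1-u^2)^2$. This is the $\dot H^{-1}$ gradient flow of
\[
E(u):=\int_S\tfrac12|\nabla u|^2+G(u)\ud x .
\]
Among its equilibria are the \emph{kinks}
\[
v_a(z):=\tanh\frac{z-a}{\sqrt2},\qquad a\in\R,
\]
which satisfy $v_a''=G'(v_a)$. If $u-v_0\in L^2(S)$, the continuous function
$a\mapsto\|u-v_a\|_{L^2}$ tends to infinity with $|a|$. We denote by $c$ any of its minimum
points and call it the \emph{shift} of $u$. Following Otto and Westdickenberg \cite{OW}, we work
with the energy gap, the dissipation and the squared distance to the centered kink:
\begin{gather*}
\E(u):=E(u)-E(v_0),\qquad D(u):=\int_S|\nabla\mu|^2\ud x,\\
H(u):=\|u-v_0\|_{\dot H^{-1}}^2
=\inf\Big\{\int_S|F|^2\ud x\ :\ \operatorname{div}F=u-v_0\Big\}.
\end{gather*}
We write $\E_0:=\E(u_0)$ and $H_0:=H(u_0)$.

A \emph{solution on $[0,T]$} is a bounded function on $[0,T]\times S$ which is weak-$*$
continuous in time, equals $u_0$ at $t=0$, and satisfies the equation in the sense of
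distributions. A \emph{global solution} is a solution on every $[0,T]$. Uniqueness refers to this
class, which contains the class of bounded classical solutions in which it is proved in
\cite{DGS}. Our result is the following.

\begin{theorem}\label{main}
For every $d\ge1$ and $\overline H>0$ there is $\delta_0>0$ with the following property.
Suppose that $u_0\in L^\infty(S)$ satisfies $H_0\le\overline H$, $\E_0<\infty$ and
$\|u_0-v_a\|_{L^\infty}\le\delta_0$ for some $a\in\R$. Then \eqref{CH} has exactly one global
solution $u$, and $u\in C^\infty((0,\infty)\times S)$. For all $t>0$ we have
$u(t)\in L^\infty(S)\cap(v_{c(t)}+H^1(S))$ and
\begin{align}
\|u(t)-v_{c(t)}\|_{H^1}&\les H_0^{1/2}\,t^{-1/2},\label{fast}\\
\|u(t)-v_0\|_{H^1}&\les (H_0+\E_0)^{1/2}\,t^{-1/4},\label{slow}
\end{align}
with implicit constants depending only on $d$.
\end{theorem}

This contains the main theorem of De Luca, Goldman and Strani \cite[Theorem 1.1]{DGS}. There
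$d\le5$, the threshold $\delta_0$ depends also on an upper bound for $\E_0$, and both prefactors
are $(H_0+\E_0+\E_0^7)^{1/2}$.

The proof in \cite{DGS} follows the one-dimensional scheme of \cite{OW}. It first shows that
$D\sim\|\nabla(u-v_c)\|_{H^2}^2$, by a Hardy inequality, a rigidity lemma and compactness. It
then derives two algebraic and three differential relations between $\E$, $D$, $H$ and $c$, and
integrates them by a non-linear ODE lemma. Finally, it uses the decay of $D$ to keep the solution
uniformly close to a kink, which requires $d\le5$.

We replace this chain by the inequality
\begin{equation}\label{idea}
2\int_S\mu\,(u-v_0)\ud x\ \ge\ \E-K\,HD\,\one_{\{\E<1\}},
\end{equation}
valid with a constant $K$ whenever $u$ is uniformly close to $v_0$. Along the flow the left-hand
side equals $-\frac{\ud H}{\ud t}$, and the time integral of $D\one_{\{\E<1\}}$ is at most one.
So Gronwall's lemma gives $H+t\E\le e^KH_0$, from which both rates follow. The observation
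behind \eqref{idea} is that $v_c-v_0$ is a multiple of the zero mode $v_c'$ plus the
\emph{derivative} of a function of size $c^2$. The first part is annihilated by the linearized
operator. In the second part the derivative can be moved onto $\mu$, and $D$ then appears
through its definition. To stay uniformly close to $v_0$ we use only the $L^2$--$L^\infty$
smoothing of the equation over a fixed time step, which holds in every dimension.

Several ingredients come from earlier work. For a convex energy, the monotonicity of $H+2t\E$
is classical; see Brezis \cite{B}. The idea of transferring such relations to non-convex
problems is due to \cite{OW}, and Lemma \ref{shift} is a variant of the bounds on the shift in
\cite[Lemma 1.3]{OW} and \cite[Lemma 2.2]{DGS}. The method was applied to the Mullins--Sekerka
flow in \cite{COW} and sharpened in \cite{SWW}. The estimate of $\frac{\ud H}{\ud t}$ in
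\cite{COW}, where $D$ also enters through its definition, is a sharp-interface relative of our
integration by parts. The spectral gap of Lemma \ref{gap} is well known, and we prove it by the
classical Darboux factorization. From \cite{DGS} we take the use of Duhamel's formula for
$\partial_t+\Delta^2$, and the plan of relying on the smallness of the datum until the decay
takes over. For other results in dimension one we refer to \cite{OSW}, on rates for $L^1$-type
data, and to \cite{KS}, on $L^2$-contraction and orbital stability without rates. None of the
results of these works is used in our proofs.

\vskip0.2cm
The remaining sections are as follows.
\begin{itemize}
\item Section \ref{s:prelim} estimates the shift and recalls Duhamel's formula.
\item Section \ref{s:energy} proves the coercivity of $\E$ and inequality \eqref{idea}.
\item Section \ref{s:relax} obtains the decay of solutions which stay close to $v_0$.
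\item Section \ref{s:global} constructs such a solution and completes the proof of
Theorem \ref{main}.
\end{itemize}

\vskip0.2cm
\noindent\textbf{Notation.}
Throughout the paper,
\[
w:=u-v_0,\qquad w_0:=u_0-v_0,\qquad f:=u-v_c .
\]
The minimality of $c$ gives
\begin{equation}\label{orth}
\int_S f\,v_c'\ud x=0 .
\end{equation}
Norms are taken over $S$ unless stated otherwise, and $\nabla'$ is the gradient in $x'$. The
letter $C$ denotes constants depending only on $d$. We write $A\les B$ for $A\le CB$, and
$A\sim B$ for $A\les B\les A$.

\section{Preliminaries}\label{s:prelim}

Since $|v_0|\le1$ and $v_0'=(1-v_0^2)/\sqrt2$ is a Schwartz function,
\begin{equation}\label{kinks}
\|v_a-v_b\|_{L^\infty}\les\min(|a-b|,1),\qquad \|v_a-v_b\|_{H^2}\les|a-b| .
\end{equation}
In Fourier variables, $\|w\|_{\dot H^{-1}}$ is the $L^2$ norm of $\hat w(\xi)/|\xi|$. Hence
$\|w\|_{L^2}^2\le\|w\|_{\dot H^{-1}}\|\nabla w\|_{L^2}$, so that $w\in H^1$ as soon as $\E(u)$
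and $H(u)$ are finite. Likewise, for $w\in L^2\cap\dot H^{-1}$ and $\varphi\in H^1$,
\begin{equation}\label{dual}
\|\Delta\varphi\|_{\dot H^{-1}}=\|\nabla\varphi\|_{L^2},\qquad
\langle w,\Delta\varphi\rangle_{\dot H^{-1}}=-\int_Sw\varphi\ud x,\qquad
\Big|\int_Sw\varphi\ud x\Big|\le H^{1/2}\|\nabla\varphi\|_{L^2}.
\end{equation}

\begin{lemma}\label{shift}
Let $w\in L^2\cap L^\infty$ and $H<\infty$. For all $a\in\R$ and $R\ge1$,
\begin{equation}\label{anykink}
\min(|a|,1)\les R\,\|u-v_a\|_{L^\infty}+(H/R)^{1/2}.
\end{equation}
If moreover $\|w\|_{L^\infty}$ is below a constant depending only on $d$, then
\begin{equation}\label{cbounds}
|c|+\|f\|_{L^\infty}\les\|w\|_{L^\infty}\qquad\text{and}\qquad c^2\les H^{1/2}\|f\|_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi(z):=v_0'((z-a)/R)>0$, so that $\|\varphi\|_{L^1}\sim R$,
$\|\varphi\|_{L^2}\sim R^{1/2}$ and $\|\varphi'\|_{L^2}\sim R^{-1/2}$. The function $v_a-v_0$
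does not change sign. For $|z-a|\le1$ we have $\varphi\ge v_0'(1)$ and
$|v_a-v_0|\ge v_0'(2)\min(|a|,1)$. Therefore
\begin{equation}\label{test}
\min(|a|,1)\les\Big|\int_S(v_a-v_0)\varphi\ud x\Big|
\le\Big|\int_S(u-v_a)\varphi\ud x\Big|+\Big|\int_Sw\varphi\ud x\Big| ,
\end{equation}
and \eqref{anykink} follows from \eqref{dual}.

Now take $a=c$. For $R=1$ the first term on the right of \eqref{test} vanishes by \eqref{orth},
so $\min(|c|,1)\les\min(\|w\|_{L^\infty},H^{1/2})$. If $\|w\|_{L^\infty}$ is small, this gives
$|c|<1$, then $c^2\les H$ and, by \eqref{kinks}, the first bound in \eqref{cbounds}. For
$R\ge1$, \eqref{test} now yields
\[
c^2\les R\,\|f\|_{L^2}^2+H/R .
\]
The same holds for $0<R<1$, because $c^2\les H$. The infimum over $R>0$ is the second bound in
\eqref{cbounds}.
\end{proof}

We next put \eqref{CH} in integral form. In terms of $w$ it reads
\begin{equation}\label{eqw}
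w_t+\Delta^2w=\Delta g(w),\qquad g(w):=G'(v_0+w)-G'(v_0)=(3v_0^2-1)w+3v_0w^2+w^3 .
\end{equation}
Where $|w|\le1$ we have $|g(w)|\les|w|$ and $|\nabla g(w)|\les|w|+|\nabla w|$. Thus
\begin{equation}\label{gbound}
\|g(w)\|_X\les\|w\|_X\qquad\text{for }X\in\{L^\infty,H^1\},\text{ if }\|w\|_{L^\infty}\le1 .
\end{equation}
Let $P_t$ be the Fourier multiplier $e^{-t|\xi|^4}$; it does not increase the $\dot H^{-1}$
norm. If functions on $S$ are viewed as functions on $\R^d$ periodic in $x'$, then $P_t$ is the
convolution with $t^{-d/4}k(t^{-1/4}x)$ for a fixed Schwartz function $k$ on $\R^d$. So
Minkowski's inequality gives
\begin{equation}\label{smoothing}
\|\nabla^jP_th\|_X\le \gamma_j\,t^{-j/4}\|h\|_X
\qquad\text{for }X\in\{H^m,W^{m,\infty}\}\text{ and }j,m\ge0,
\end{equation}
where $\gamma_j$ depends only on $j$ and $d$. A bounded function $u$ is a solution on $[0,T]$ if
and only if
\begin{equation}\label{duhamel}
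w(t)=\T w(t):=P_tw_0+\int_0^t\Delta P_{t-s}\,g(w(s))\ud s\qquad\text{for }t\in[0,T].
\end{equation}
Indeed, differentiating \eqref{duhamel} in the sense of distributions gives \eqref{eqw}.
Conversely, one tests \eqref{eqw} on $(0,t)\times\R^d$ with $P_{t-s}\varphi$, where
$\varphi\in C_c^\infty(\R^d)$. This is allowed because $w$ is bounded and $P_{t-s}\varphi$ is a
Schwartz function, uniformly in $s$.

\section{The energy estimates}\label{s:energy}

The estimates of this section concern a single function $u$ and do not involve the evolution.

\begin{proposition}\label{energy}
There are $\e\in(0,1]$ and $K>0$, depending only on $d$, such that the following holds. If
$w\in H^1$, $H<\infty$ and $\|w\|_{L^\infty}\le\e$, then
\begin{equation}\label{coercive}
\E\sim\|f\|_{H^1}^2\qquad\text{and}\qquad\|w\|_{H^1}^2\les\E+(H\E)^{1/2}.
\end{equation}
If in addition $w\in H^3$, then
\begin{equation}\label{convex}
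2\int_S\mu\,w\ud x\ge\E-K\,HD\,\one_{\{\E<1\}} .
\end{equation}
\end{proposition}

\subsection{The linear estimate}
Let
\[
L:=-\Delta+G''(v_c),\qquad E_\ell(f):=\int_S|\nabla f|^2+G''(v_c)f^2\ud x .
\]
Differentiating $v_c''=G'(v_c)$ shows that $Lv_c'=0$.

\begin{lemma}\label{gap}
If $f\in H^1$ satisfies \eqref{orth}, then $E_\ell(f)\sim\|f\|_{H^1}^2$.
\end{lemma}

\begin{proof}
Set $A:=\partial_z+\sqrt2\,v_c$ and $A^*:=-\partial_z+\sqrt2\,v_c$. Since
$\sqrt2\,v_c'=1-v_c^2$, an integration by parts gives, for $h\in H^1(\R)$,
\[
\int_\R(Ah)^2\ud z=\int_\R(h')^2+G''(v_c)h^2\ud z,\qquad
\int_\R(A^*h)^2\ud z=\int_\R(h')^2+(1+v_c^2)h^2\ud z .
\]
By the second identity, $A^*:H^1(\R)\to L^2(\R)$ has closed range. The orthogonal complement of
this range consists of the solutions of the first order equation $Ah=0$, that is, of the
multiples of $v_c'$. Hence any $h\in H^1(\R)$ orthogonal to $v_c'$ can be written as
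$h=A^*\varphi$, and $\|\varphi\|_{L^2}\le\|h\|_{L^2}$ by the same identity. Then
$\|h\|_{L^2}^2=\int_\R\varphi\,Ah\ud z\le\|h\|_{L^2}\|Ah\|_{L^2}$, so
$\|h\|_{L^2}\le\|Ah\|_{L^2}$.

We apply this to $h(z):=\int_Qf(x',z)\ud x'$. By the Poincar\'e and Jensen inequalities on $Q$,
\[
E_\ell(f)=\|\nabla'f\|_{L^2}^2+\|Af\|_{L^2}^2
\ge\|f-h\|_{L^2}^2+\|Ah\|_{L^2}^2
\ge\|f-h\|_{L^2}^2+\|h\|_{L^2}^2=\|f\|_{L^2}^2 .
\]
As $-1\le G''(v_c)\le2$, it follows that
$\frac13\|f\|_{H^1}^2\le E_\ell(f)\le2\|f\|_{H^1}^2$.
\end{proof}

\subsection{The non-linear estimates}

\begin{proof}[Proof of Proposition \ref{energy}]
For small $\e$, Lemma \ref{shift} gives $|c|+\|f\|_{L^\infty}\les\e$. We shall decrease $\e$
finitely many more times.

\emph{Step 1: Proof of \eqref{coercive}.}
Expand $E(v_c+f)$ in powers of $f$. We have $E(v_c)=E(v_0)$, and the linear term vanishes
because $v_c''=G'(v_c)$. Thus
\begin{equation}\label{taylor}
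|2\E-E_\ell(f)|=\Big|\int_S2v_cf^3+\tfrac12f^4\ud x\Big|\les\e\|f\|_{L^2}^2 .
\end{equation}
For small $\e$, Lemma \ref{gap} gives $\E\sim\|f\|_{H^1}^2$. Then \eqref{cbounds} becomes
\begin{equation}\label{cHE}
c^2\les(H\E)^{1/2}.
\end{equation}
Since $\|w\|_{H^1}\les\|f\|_{H^1}+|c|$ by \eqref{kinks}, this proves \eqref{coercive}.

\emph{Step 2: Proof of \eqref{convex}.}
Define
\[
\psi(z):=\int_0^c\big(v_c(z)-v_a(z)\big)\ud a .
\]
By \eqref{kinks} we have $\|\psi\|_{H^2}\les c^2$. From $v_a'=-\partial_av_a$ we get
$\psi'=c\,v_c'+v_c-v_0$, that is,
\begin{equation}\label{split}
w=(f-c\,v_c')+\psi' .
\end{equation}
We test $\mu$ against the two parts separately. Note that
\[
\mu=Lf+N\in H^1,\qquad\text{where }N:=3v_cf^2+f^3\text{ satisfies }|N|\les f^2 .
\]
Using $Lv_c'=0$, then \eqref{taylor}, and then $\|f\|_{L^2}^2\les\E$, we find for small $\e$
\begin{equation}\label{good}
\int_S\mu\,(f-c\,v_c')\ud x=E_\ell(f)+\int_SN\,(f-c\,v_c')\ud x
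\ge2\E-C\e\|f\|_{L^2}^2\ge\E .
\end{equation}
For the second part we integrate by parts and use \eqref{cHE} and Young's inequality:
\begin{equation}\label{small}
2\Big|\int_S\mu\,\psi'\ud x\Big|=2\Big|\int_S\mu_z\,\psi\ud x\Big|
\le Cc^2D^{1/2}\le C(\E HD)^{1/2}\le\E+KHD .
\end{equation}
If $\E\ge1$, the last term is not needed, since for small $\e$
\begin{equation}\label{large}
2\Big|\int_S\mu\,\psi'\ud x\Big|
=2\Big|\int_Sf_z\,\psi''+\big(G''(v_c)f+N\big)\psi'\ud x\Big|
\le Cc^2\|f\|_{H^1}\le C\e^2\E^{1/2}\le\E .
\end{equation}
Together, \eqref{split}--\eqref{large} give \eqref{convex}.
\end{proof}

\section{The relaxation estimate}\label{s:relax}

From now on $\e$ and $K$ are the constants of Proposition \ref{energy}. Along a solution we
regard $\E$, $D$ and $H$ as functions of time.

\begin{proposition}\label{decay}
Let $u$ be a solution on $[0,T]$ with $H_0<\infty$. Assume that $\|w(t)\|_{L^\infty}\le\e$ and
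$\|w(t)\|_{H^1}$ is bounded on $[0,T]$, and that $w\in C^1((0,T];H^m)$ for every $m$. Then for
$0<t\le T$,
\begin{equation}\label{lyap}
H(t)+t\,\E(t)\le e^KH_0 ,
\end{equation}
and consequently
\begin{equation}\label{rates}
\|f(t)\|_{H^1}^2\les H_0\,t^{-1},\qquad\|w(t)\|_{H^1}^2\les H_0\,(t^{-1}+t^{-1/2}).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{duhamel}, \eqref{dual} and \eqref{gbound},
\[
H(t)^{1/2}\le H_0^{1/2}+\int_0^t\|\nabla g(w(s))\|_{L^2}\ud s
\le H_0^{1/2}+Ct\sup_{[0,T]}\|w\|_{H^1}.
\]
So $H$ is finite and Proposition \ref{energy} applies at every positive time. In particular
$0\le\E\les\|w\|_{H^1}^2+c^2$ is bounded, and $Y:=H+t\E$ satisfies
$\limsup_{t\to0}Y(t)\le H_0$.

Since $w_t=\Delta\mu$ with $\mu\in C((0,T];H^1)$, the curve $w$ is of class $C^1$ in
$\dot H^{-1}$ for $t>0$, and by \eqref{dual}
\[
\frac{\ud H}{\ud t}=-2\int_S\mu\,w\ud x,\qquad
\frac{\ud\E}{\ud t}=\int_S\mu\,\Delta\mu\ud x=-D .
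\]
Hence \eqref{convex} gives
\[
\frac{\ud Y}{\ud t}=-2\int_S\mu\,w\ud x+\E-tD\le K\,D\,\one_{\{\E<1\}}\,Y .
\]
The function $\E$ is non-negative and non-increasing, so $\{\E<1\}$ is an interval on which
$\E$ drops by at most one. This means that $\int_0^TD\,\one_{\{\E<1\}}\ud t\le1$, and
Gronwall's lemma yields \eqref{lyap}. Inserting \eqref{lyap} into \eqref{coercive} gives
\eqref{rates}.
\end{proof}

\section{Global existence}\label{s:global}

It remains to produce a solution to which Proposition \ref{decay} applies for every $T$. We use
the following local result, which is proved at the end of the section.

\begin{proposition}\label{local}
\textup{(i)} There are $\tau\in(0,1]$ and $M\ge1$, depending only on $d$, such that for every
$w_0\in H^1$ with $M\|w_0\|_{L^\infty}\le1$ there is a solution on $[0,\tau]$ satisfying
\begin{align}
\|w(t)\|_X&\le M\|w_0\|_X\qquad\text{for }t\in[0,\tau]\text{ and }X\in\{L^\infty,H^1\},
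\label{growth}\\
\|w(\tau)\|_{L^\infty}&\le\tfrac12\|w_0\|_{L^\infty}+C\|w_0\|_{L^2}.\label{halving}
\end{align}
\textup{(ii)} On any interval $[0,T]$ there is at most one solution with a given initial datum.
If $\|w(t)\|_{L^2}$ is bounded on $[0,T]$, then $w\in C^\infty((0,T];H^m)$ for every $m$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
We saw in Section \ref{s:prelim} that $w_0\in H^1$. Set $\eta:=\e/M$, and let $n_0\ge1$ be an
integer, to be fixed below in terms of $d$ and $\overline H$. For $\delta_0\le1$, estimates
\eqref{kinks} and \eqref{anykink} with $R=\delta_0^{-2/3}$ give
\[
\|w_0\|_{L^\infty}\les\delta_0+\min(|a|,1)\les\big(1+\overline H^{1/2}\big)\delta_0^{1/3}.
\]
We choose $\delta_0$ so small that this forces $\|w_0\|_{L^\infty}\le M^{-n_0}\eta$.

We now apply Proposition \ref{local}(i) successively at the times $0,\tau,2\tau,\dots$, and show
by induction that $b_n:=\|w(n\tau)\|_{L^\infty}\le\eta$, so that the process never stops. This
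holds for $n=0$. Assume that $b_0,\dots,b_n\le\eta$. Then the solution extends to
$[0,(n+1)\tau]$. On this interval $\|w\|_{L^\infty}\le M\eta=\e$ and $\|w\|_{H^1}$ is bounded, by
\eqref{growth}. In view of Proposition \ref{local}(ii), Proposition \ref{decay} applies there.

If $n<n_0$, then $b_{n+1}\le M^{n+1}b_0\le\eta$ by \eqref{growth}. If $n\ge n_0$, then
\eqref{halving} and \eqref{rates} give
\[
b_{n+1}\le\tfrac12b_n+C\|w(n\tau)\|_{L^2}\le\tfrac12\eta+C\,\overline H^{1/2}n_0^{-1/4}.
\]
The last constant depends only on $d$, so we can fix $n_0$ such that the right-hand side is at
most $\eta$. This closes the induction.

We have obtained a global solution with $w(t)\in L^\infty\cap H^1$ which satisfies \eqref{rates}
for all $t>0$. It is unique and smooth by Proposition \ref{local}(ii) and the Sobolev embedding.
The bounds \eqref{rates} contain \eqref{fast}, and also \eqref{slow} for $t\ge\tau$. For
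$t\le\tau\le1$, \eqref{slow} follows from \eqref{growth} and \eqref{coercive}, which give
$\|w(t)\|_{H^1}^2\les\|w_0\|_{H^1}^2\les H_0+\E_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
\emph{Step 1: Existence.}
Let $M:=\gamma_0+1$, with $\gamma_0$ as in \eqref{smoothing}. Let $\mathcal C$ be the set of
$w\in L^\infty((0,\tau)\times S)$ which satisfy \eqref{growth} for almost every $t$. Its elements
are bounded by one, and it is closed in the uniform norm because the $H^1$ norm is lower
semicontinuous. For $w,\tilde w\in\mathcal C$, $t\le\tau$ and $X\in\{L^\infty,H^1\}$, estimates
\eqref{smoothing} and \eqref{gbound} and the local Lipschitz continuity of $G'$ give
\begin{align}
\|\T w(t)-P_tw_0\|_X&\le C\int_0^t(t-s)^{-1/2}\|w(s)\|_X\ud s\le C\tau^{1/2}\|w_0\|_X,
\label{into}\\
\|\T w(t)-\T\tilde w(t)\|_{L^\infty}&\le C\tau^{1/2}\|w-\tilde w\|_{L^\infty((0,\tau)\times S)}.
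\label{contract}
\end{align}
Fix $\tau\le1$ such that $C\tau^{1/2}\le\frac12$ in both lines. Then $\T$ maps $\mathcal C$ into
itself and is a contraction. Its fixed point is a solution satisfying \eqref{growth}. Estimate
\eqref{halving} follows from \eqref{into} at $t=\tau$, because
$\|P_\tau w_0\|_{L^\infty}\les\|P_\tau w_0\|_{H^d}\les\|w_0\|_{L^2}$ by the Sobolev embedding and
\eqref{smoothing}.

\emph{Step 2: Uniqueness.}
Any two solutions on $[0,T]$ with the same datum satisfy \eqref{duhamel}. They also satisfy
\eqref{contract} for every $\tau\le T$, with a constant depending on their uniform bounds. Hence
they agree on an initial interval whose length depends only on these bounds, and by iteration on
$[0,T]$.

\emph{Step 3: Regularity.}
Let $X_m:=H^m\cap W^{m,\infty}$. This space is a Banach algebra on which multiplication by $v_0$
is bounded. By \eqref{eqw}, the map $g:X_m\to X_m$ is therefore smooth and bounded on bounded
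sets. Suppose that $w$ is bounded in $X_m$ on $[s,T]$ for every $s>0$, which holds by assumption
for $m=0$. Formula \eqref{duhamel}, started at time $s$, and \eqref{smoothing} give
\[
\|\nabla w(t)\|_{X_m}\les(t-s)^{-1/4}\|w(s)\|_{X_m}
+\int_s^t(t-r)^{-3/4}\|g(w(r))\|_{X_m}\ud r .
\]
So $w$ is bounded in $X_{m+1}$ on $[2s,T]$. By induction, $w$ is locally bounded on $(0,T]$ in
every $X_m$, and then so is $w_t=\Delta g(w)-\Delta^2w$. Thus $w\in C((0,T];X_m)$ for all $m$.
The same equation shows that if $w\in C^j((0,T];X_m)$ for all $m$, then
$w\in C^{j+1}((0,T];X_m)$ for all $m$. This proves (ii).
\end{proof}

\end{document}
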